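\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathfrak{i}}

\title{A short proof of the Darling--Kac theorem \\
for renewal shifts with semistable return times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kevei and Terhesiu proved a Darling--Kac law along subsequences, and a uniform
merging result, for renewal chains whose return time lies in the domain of
geometric partial attraction of a semistable law. Their proof rests on the
merging theorem of Cs\"org\H{o} and Megyesi. We prove both statements, under the
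same assumptions, from one limit of Laplace exponents, using no results from the
theory of semistable laws. The proof identifies the limit as the law of a first
passage time. It also gives the derivative of the limit distribution at $0$
without the continuity assumption used previously.
\end{abstract}

\section{Introduction and summary of results}\label{sec-intro}

The normalised occupation time of a state in a null recurrent Markov chain can
have a nondegenerate limit law only in the presence of regular
variation~\cite{DK}. Kevei and Terhesiu~\cite[Theorem 3.1]{KT} showed what
survives when the return time is only in the domain of geometric partial
attraction of a semistable law. Limits then exist along suitable subsequences, and
along the full sequence the distribution functions merge with an explicit family.
Their proof combines the renewal duality with the merging theorem of Cs\"org\H{o}
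and Megyesi~\cite[Theorem 2]{CM}, the continuity of semistable distribution
functions, and a lemma on circular convergence~\cite[Lemma 3.2]{KT}. Most of the
work lies in the merging theorem, on which the later renewal theorems
of~\cite{KT2} also depend. The aim of this note is to prove the result of Kevei and
Terhesiu directly. We keep the duality and cite none of the other three
ingredients.

The chain is introduced in Subsection~\ref{subsec-chain}, and the method and its
sources are described in Subsection~\ref{subsec-method}. Section~\ref{sec-ss}
contains the assumptions and two short lemmas. The main result,
Theorem~\ref{thm-main}, is stated and proved in Section~\ref{sec-dual}. In
Section~\ref{sec-limit} we read off two properties of the limit distribution; one
of them, Theorem~\ref{thm-zero}, extends~\cite[Theorem 4.5]{KT}. The Appendix
contains the dominated convergence argument needed for Lemma~\ref{lem-hyp}.

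\subsection{Renewal chains and duality}\label{subsec-chain}

Let $(f_k)_{k\ge0}$ be a probability distribution. The renewal chain
$(X_n)_{n\ge0}$ starts at $0$, jumps from $0$ to $k$ with probability $f_k$, and
moves from $k\ge1$ to $k-1$. It visits $0$ at the times $Z_0=0$ and
$Z_m=\tau_1+\dots+\tau_m$, where $\tau,\tau_1,\tau_2,\dots$ are iid with
$\P(\tau=k)=f_{k-1}$. The occupation time $S_n=\sum_{i=0}^{n-1}1_{\{X_i=0\}}$
therefore satisfies
\begin{equation}\label{eq-dual}
S_n>m\quad\Longleftrightarrow\quad Z_m<n,\qquad m=0,1,2,\dots
\end{equation}
The \emph{exponent} of a random variable $Y\ge0$ is the function
$s\mapsto-\log\E e^{-sY}$, $s>0$. We write $\phi$ for the exponent of $\tau$, and
$\overline F(y)=\P(\tau>y)$.

\subsection{The method and earlier work}\label{subsec-method}

In~\cite{KT} the sum $Z_m$ is divided by its own norming constant, which depends
on $m$. The approximating semistable law then changes with $m$, and a merging
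theorem is needed to follow it. We divide by $n$ instead. The exponent of $Z_m/n$
is $m\phi(s/n)$, so $m$ enters only as a factor. The approximating laws have the
same structure: after rescaling, they are convolution powers of a single law,
see~\eqref{eq-W}. The theorem thus reduces to finding the limit of
$a_n\phi(s/n)$, where $a_n$ is the norming sequence of $S_n$. Apart from
elementary facts, the proof uses two textbook results.
\begin{itemize}
\item \emph{Continuity theorem} \cite[Section XIII.1]{Feller}. If $Y_n,Y\ge0$ and
$\E e^{-sY_n}\to\E e^{-sY}$ for all $s>0$, then $Y_n\to^d Y$. In particular, the
exponent determines the law.
\item \emph{Uniform convergence theorem} \cite[Theorem 1.5.2]{BGT}. If $A$ is
regularly varying with index $\rho$, and $u,v\to\infty$ with
$u/v\to t\in(0,\infty)$, then $A(u)/A(v)\to t^{\rho}$.
\end{itemize}

The individual devices are classical. Inversion by~\eqref{eq-dual} goes back to
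Feller~\cite{Feller49}; see also Bingham~\cite{Bingham}. Describing subsequential
limits by a semistable L\'evy process is an idea from Martin-L\"of's work on the
St.~Petersburg game~\cite{ML}, and proving merging through transforms and
subsequences is familiar from, for instance, Kevei and Cs\"org\H{o}~\cite{KC}.
Inverse subordinators appear as limits of renewal processes in Meerschaert and
Scheffler~\cite{MS}. For Laplace transforms of log-periodic tails see
Kevei~\cite{Kevei} and Kern and Lage~\cite{KL}. Lemma~\ref{lem-atom} is a known
fact~\cite[Theorem 27.4]{Sato}; we prove it by looking at the heaviest atom, as is
done for perpetuities (see~\cite{AIR}). Our argument uses $\tau\ge0$ and
$\alpha<1$, so it does not replace~\cite{CM} in the generality treated there.

\section{Semistable laws}\label{sec-ss}

\subsection{Definition and scaling}

Fix $\alpha\in(0,1)$, $c>1$ and $M:(0,\infty)\to(0,\infty)$ such that
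$M(c^{1/\alpha}y)=M(y)$ and $M(y)y^{-\alpha}$ is nonincreasing. These two
properties give $M(1)/c\le M\le cM(1)$. For every $\lambda>0$ put
$R_\lambda(y)=-M(\lambda^{1/\alpha}y)y^{-\alpha}$, and let $V_\lambda$ be the
semistable random variable with
\[
\E e^{\ii tV_\lambda}=\exp\Big\{\int_0^\infty(e^{\ii ty}-1)\,\dd R_\lambda(y)\Big\}.
\]
That is, $V_\lambda$ is the sum of the points of a Poisson process on $(0,\infty)$
with intensity $\dd R_\lambda$. By Fubini's theorem its exponent is
\begin{equation}\label{eq-psi}
\psi_\lambda(s)=\int_0^\infty(1-e^{-sy})\,\dd R_\lambda(y)
=s^\alpha\int_0^\infty e^{-y}y^{-\alpha}M(\lambda^{1/\alpha}y/s)\,\dd y .
\end{equation}
The last expression shows that, for all $\lambda,x,s>0$,
\begin{equation}\label{eq-scale}
\psi_{\lambda x}(x^{1/\alpha}s)=x\psi_\lambda(s),\qquad
\psi_{c\lambda}=\psi_\lambda,\qquad
\kappa_1s^\alpha\le\psi_\lambda(s)\le\kappa_2s^\alpha,
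\end{equation}
with constants $\kappa_1,\kappa_2>0$ independent of $\lambda$. Taking
$x=1/\lambda$ gives $\psi_\lambda(s)=\lambda\psi_1(\lambda^{-1/\alpha}s)$, which
is continuous in $\lambda$. The first identity in~\eqref{eq-scale} says that
\begin{equation}\label{eq-W}
W_{\lambda,x}:=x^{1/\alpha}V_{\lambda x}\quad\text{has exponent}\quad x\psi_\lambda .
\end{equation}

\begin{lemma}\label{lem-atom}
For every $\lambda>0$ the law of $V_\lambda$ has no atoms.
\end{lemma}

\begin{proof}
By~\eqref{eq-scale}, $\psi_\lambda(c^{1/\alpha}s)=c\psi_\lambda(s)$. Hence
$c^{1/\alpha}V_\lambda=^dV_\lambda+W$, where $W=^dW_{\lambda,c-1}$ is independent
of $V_\lambda$. The variable $W$ is unbounded, since $W\le b$ would give
$(c-1)\kappa_1s^\alpha\le bs$ for all $s>0$. If $V_\lambda$ has atoms, let $z$ be
one of largest mass $q>0$. Conditioning on $W$ and using $V_\lambda\ge0$, we reach
the contradiction
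\[
q=\P(V_\lambda+W=c^{1/\alpha}z)\le q\,\P(W\le c^{1/\alpha}z)<q .\qedhere
\]
\end{proof}

\subsection{Domain of geometric partial attraction}

Let $k_1<k_2<\dots$ be positive integers with $k_{j+1}/k_j\to c$. Let
$A(y)=y^{1/\alpha}\ell_1(y)$ and $a(y)=y^\alpha/\ell(y)$, with $\ell_1$ and $\ell$
slowly varying, be asymptotic inverses of each other. Put $b_j=A(k_j)$, so that
$b_{j+1}/b_j\to c^{1/\alpha}$. For large $y$ let $\delta(y)=y/b_i$, where
$b_i\le y<b_{i+1}$. The standing assumption in~\cite[Section 3]{KT} is
\begin{equation}\label{eq-tail}
\overline F(y)=\frac{\ell(y)}{y^\alpha}\big[M(\delta(y))+h(y)\big],
\end{equation}
where $h(b_jy)\to0$ as $j\to\infty$ for each continuity point $y$ of $M$. It is
also expressed there as
\begin{equation}\label{eq-conv}
Z_{k_j}/b_j\to^dV_1 .
\end{equation}
The two forms are equivalent by Megyesi~\cite{Megyesi}. We do not rely on this
equivalence, and allow either of them as the hypothesis.

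\begin{lemma}\label{lem-hyp}
If \eqref{eq-tail} or \eqref{eq-conv} holds, then $k_j\phi(s/b_j)\to\psi_1(s)$ as
$j\to\infty$, locally uniformly in $s>0$.
\end{lemma}

Under~\eqref{eq-conv} this is just the convergence of the exponent of
$Z_{k_j}/b_j$. The full proof is in the Appendix.

\subsection{The position parameter}

Put $k_0=0$ and, for $y>0$,
\[
\gamma(y)=y/k_j,\qquad\text{where }k_{j-1}<y\le k_j .
\]
(The convention for small $y$ has no effect on what follows.) For
$\lambda\in(c^{-1},1)$, circular convergence $u_r\stackrel{cir}{\to}\lambda$ is
ordinary convergence, while $u_r\stackrel{cir}{\to}1$ means that all limit points
of $(u_r)$ lie in $\{c^{-1},1\}$. If $y_r\to\infty$ and
$\gamma(y_r)\stackrel{cir}{\to}\lambda$, then
\begin{equation}\label{eq-cir}
y_r/k_{j_r}\to\lambda\quad\text{for suitable indices }j_r .
\end{equation}
Indeed, take the index that defines $\gamma(y_r)$, and lower it by one when
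$\lambda=1$ and $\gamma(y_r)<c^{-1/2}$.

\section{Duality argument via Laplace exponents}\label{sec-dual}

Let $a_n\sim a(n)$, so that $a_n\to\infty$ and $A(a_n)\sim n$. For $\lambda,x>0$
put $h_\lambda(x)=\lambda x/c^{\lceil\log_c(\lambda x)\rceil}$ and
\[
H_\lambda(x)=\P\big((V_{h_\lambda(x)})^{-\alpha}\le x\big).
\]
Since $\psi_{c\lambda}=\psi_\lambda$, we have $V_{h_\lambda(x)}=^dV_{\lambda x}$.
Together with Lemma~\ref{lem-atom} this gives
\begin{equation}\label{eq-H}
H_\lambda(x)=\P(W_{\lambda,x}\ge1)=\P(W_{\lambda,x}>1).
\end{equation}
We also set $H_\lambda(0)=0$ and $H_\lambda(\infty)=1$.

\begin{thm}[Kevei and Terhesiu]\label{thm-main}
Assume \eqref{eq-tail} or \eqref{eq-conv}. If $n_r\to\infty$ and
$\gamma(a_{n_r})\stackrel{cir}{\to}\lambda\in(c^{-1},1]$, then for every $x>0$
\begin{equation}\label{eq-limit}
\lim_{r\to\infty}\P(S_{n_r}/a_{n_r}\le x)=H_\lambda(x).
\end{equation}
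Moreover, along the full sequence,
\begin{equation}\label{eq-merge}
\lim_{n\to\infty}\,\sup_{x>0}\,
\big|\P(S_n\ge a_nx)-\P(V_{\gamma(a_nx)}\le x^{-1/\alpha})\big|=0 .
\end{equation}
\end{thm}

\begin{proof}
For $\lambda>0$, $x\in[0,\infty]$ and random variables $Y_n\ge0$ we have:
\begin{equation}\label{eq-cont}
\begin{gathered}
\text{if the exponents of $Y_n$ tend pointwise to $x\psi_\lambda$, then}\\
\text{both $\P(Y_n<1)$ and $\P(Y_n\le1)$ tend to $1-H_\lambda(x)$.}
\end{gathered}
\end{equation}
For $x<\infty$ this is the continuity theorem, because the limit $W_{\lambda,x}$
(which is $0$ if $x=0$) has no mass at $1$. For $x=\infty$ it follows from
$\P(Y_n\le1)\le e\,\E e^{-Y_n}$.

\smallskip
\textbf{Step 1: the exponent of $Z_m/n$.} Let $n\to\infty$ along some sequence,
and let $j=j(n)$ and $m=m(n)$ satisfy
\[
a_n/k_j\to\lambda\in(0,\infty),\qquad m/a_n\to x\in[0,\infty].
\]
Then $j\to\infty$ and $n/b_j\sim A(a_n)/A(k_j)\to\lambda^{1/\alpha}$. By
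Lemma~\ref{lem-hyp}, the exponent of $Z_m/n$ is
\begin{equation}\label{eq-key}
m\,\phi(s/n)=\frac m{a_n}\cdot\frac{a_n}{k_j}\cdot
k_j\,\phi\Big(\frac{sb_j/n}{b_j}\Big)
\;\longrightarrow\;x\,\lambda\,\psi_1(\lambda^{-1/\alpha}s)=x\psi_\lambda(s).
\end{equation}

\textbf{Step 2: the limit law.} Take $n=n_r$ and $m=\lfloor a_nx\rfloor$, and
choose $j$ by~\eqref{eq-cir}. Then \eqref{eq-dual}, \eqref{eq-key} and
\eqref{eq-cont} give
\[
\P(S_n\le a_nx)=1-\P(Z_m/n<1)\to H_\lambda(x).
\]

\textbf{Step 3: merging.} Let $x_n>0$ be arbitrary, and put
$m=\lceil a_nx_n\rceil-1$ and $\lambda_n=\gamma(a_nx_n)/x_n$. By \eqref{eq-dual}
and \eqref{eq-W}, the difference in~\eqref{eq-merge} at the point $x_n$ equals
\[
D_n=\P(Z_m/n<1)-\P(W_{\lambda_n,x_n}\le1).
\]
It suffices to show that every subsequence has a further subsequence along which
$D_n\to0$. So we may assume that $x_n\to x\in[0,\infty]$, and then $m/a_n\to x$.
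Let $j$ be the index that defines $\gamma(a_nx_n)$ if $0<x<\infty$, and the index
that defines $\gamma(a_n)$ otherwise. In both cases $a_n/k_j$ is bounded away from
$0$ and $\infty$, so we may assume that it tends to some $\lambda\in(0,\infty)$.

By~\eqref{eq-key}, the exponent of $Z_m/n$ tends to $x\psi_\lambda$. The exponent
$x_n\psi_{\lambda_n}$ of $W_{\lambda_n,x_n}$ has the same limit. For $0<x<\infty$
this holds because $\lambda_n=a_n/k_j\to\lambda$, and for $x\in\{0,\infty\}$ it
follows from the bounds in~\eqref{eq-scale}. By~\eqref{eq-cont}, both terms of
$D_n$ tend to $1-H_\lambda(x)$.
\end{proof}

\section{The limit distribution}\label{sec-limit}

This section is not needed for Theorem~\ref{thm-main}. It records two
consequences of~\eqref{eq-H}.

\subsection{A first passage time}

Let $(\xi_x)_{x\ge0}$ be a subordinator with no drift and L\'evy measure
$\Pi=\dd R_\lambda$. By~\eqref{eq-W}, $\xi_x=^dW_{\lambda,x}$.

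\begin{cor}\label{cor-passage}
$H_\lambda$ is the distribution function of $T=\inf\{x:\xi_x>1\}$, and $T$ is
finite almost surely.
\end{cor}

\begin{proof}
The paths of $\xi$ are nondecreasing and right-continuous, so
$\{\xi_x>1\}\subset\{T\le x\}\subset\{\xi_x\ge1\}$. By~\eqref{eq-H}, both outer
events have probability $H_\lambda(x)$. Finally,
$1-H_\lambda(x)\le e^{1-x\psi_\lambda(1)}\to0$ as $x\to\infty$.
\end{proof}

\subsection{Behaviour at zero}

For continuous $M$, the next result is~\cite[Theorem 4.5]{KT}, where it is derived
from a subexponentiality estimate that is uniform in $\lambda$.
By~\eqref{eq-H}, it is an instance of the standard small time behaviour of a
L\'evy process (compare~\cite[Corollary 8.9]{Sato}), and $M$ need not be
continuous.

\begin{thm}\label{thm-zero}
For every $\lambda>0$,
\[
\lim_{x\downarrow0}\frac{H_\lambda(x)}x=\Pi([1,\infty))=M(\lambda^{1/\alpha}-).
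\]
\end{thm}

\begin{proof}
A jump of size at least $1$ up to time $x$ forces $\xi_x\ge1$. Hence
$H_\lambda(x)\ge1-e^{-x\Pi([1,\infty))}$, which gives the lower bound.

Fix $\eta\in(0,1)$, and let $\xi'_x$ be the sum of the jumps of size at most
$\eta$ up to time $x<1$. Put $\theta=\eta^{-1}\log(1/x)$. By convexity,
$e^{\theta y}-1\le y/(\eta x)$ for $0<y\le\eta$, so
\[
\P(\xi'_x\ge1)\le
e^{-\theta}\exp\Big\{x\int_{(0,\eta]}(e^{\theta y}-1)\,\Pi(\dd y)\Big\}
\le x^{1/\eta}\exp\Big\{\frac1\eta\int_{(0,\eta]}y\,\Pi(\dd y)\Big\}=o(x).
\]
Thus $H_\lambda(x)\le x\,\Pi((\eta,\infty))+o(x)$. Divide by $x$, let
$x\downarrow0$, and then let $\eta\uparrow1$.
\end{proof}

The left limit matters. In the St.~Petersburg case, where $c=2$ and
$M(y)=2^{\{\alpha\log_2y\}}$ with $\{\cdot\}$ the fractional part, we obtain
$H_1'(0)=2$, whereas $M(1)=1$.

\section{Appendix: proof of Lemma~\ref{lem-hyp}}

The functions $k_j\phi(s/b_j)$ are monotone in $s$ and $\psi_1$ is continuous, so
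pointwise convergence is enough. This settles the case~\eqref{eq-conv}.
Assume~\eqref{eq-tail}.

Let $y$ be a continuity point of $M$; this excludes only countably many $y$. Since
$b_{j+1}/b_j\to c^{1/\alpha}>1$, the index $i$ with $b_i\le b_jy<b_{i+1}$ stays at
bounded distance from $j$. Hence $\delta(b_jy)=c^{(j-i)/\alpha}y(1+o(1))$, and
$M(\delta(b_jy))\to M(y)$ by periodicity. As $a(b_jy)\sim k_jy^\alpha$, we get
\begin{equation}\label{eq-point}
k_j\overline F(b_jy)\to M(y)y^{-\alpha}.
\end{equation}

To dominate the left-hand side, fix one such point $y_0$ and some
$\beta\in(\alpha,1)$. Put $u_j=b_jy_0$ and $g(u)=u^\beta\overline F(u)$.
By~\eqref{eq-point}, $g(u_{j+1})/g(u_j)\to c^{\beta/\alpha-1}>1$, so $g(u_j)$
eventually increases to infinity. Also $g$ is bounded on bounded intervals, and
$g\le(u_{i+1}/u_i)^\beta g(u_i)$ on $[u_i,u_{i+1}]$. Hence there is a constant $C$
such that $g\le Cg(u_j)$ on $(0,u_j]$ for all large $j$. Using this for
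$y\le y_0$, and the monotonicity of $\overline F$ for $y>y_0$, we find
\[
k_j\overline F(b_jy)\le k_j\overline F(u_j)\,\big(1+C(y_0/y)^\beta\big),
\qquad y>0,
\]
where $k_j\overline F(u_j)$ is bounded by~\eqref{eq-point}. Since $\beta<1$,
dominated convergence and~\eqref{eq-psi} give
\[
k_j\big(1-\E e^{-s\tau/b_j}\big)
=s\int_0^\infty e^{-sy}\,k_j\overline F(b_jy)\,\dd y\to\psi_1(s).
\]
The lemma follows, because $\phi(t)\sim1-\E e^{-t\tau}$ as $t\downarrow0$. \qed

\end{document}
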